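\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\def\barB{\overline{B}}
\def\GP{\mathcal{GP}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Card{{\rm Card}}
\def\one{\mathbf{1}}
\def\ii{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs on fibers and Gleason parts for $\A_u(B_{\ell_p})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimant, Lassalle and Maestre proved that, for an integer $p\ge2$, every fiber of the spectrum of $\A_u(B_{\ell_p})$ over an interior point meets $2^{\mathfrak c}$ Gleason parts. Carando, Dimant and Rodr\'iguez extended this to all $1<p<\infty$. We give a half-page proof, valid for all such $p$, whose only estimate is H\"older's inequality. We also give direct proofs of the results of the first paper on $\ell_1$: the fiber over each $z\in\barB_{\ell_1''}\setminus S_{\ell_1}$ has at least $\mathfrak c$ elements, and distinct fibers over $S_{\ell_1''}$ have no Gleason part in common. In fact, every Gleason part lying over $S_{\ell_1''}$ is a single point.
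\end{abstract}

\maketitle

\section{Introduction}

The spectrum of an algebra of holomorphic functions can be divided into fibers, which go back to Schark \cite{Sch}, and into parts, which go back to Gleason \cite{Gle}. On the ball of an infinite dimensional Banach space, fibers have been studied since the work of Aron, Cole and Gamelin \cite{ACG}. Their relation to Gleason parts was examined for $c_0$ in \cite{ADLM} and for $\ell_p$ in \cite{DLM,CDR}. The purpose of this note is to simplify the proofs for $\ell_p$.

We first fix notation. Let $X$ be a complex Banach space with dual $X'$, open unit ball $B_X$ and unit sphere $S_X$. The uniformly continuous holomorphic functions on $B_X$ form a Banach algebra $\A_u(B_X)$ under the supremum norm, and we regard them as defined on $\barB_X$. The spectrum $\M(\A_u(B_X))$ consists of the nonzero complex homomorphisms of this algebra. The \emph{fiber} over $z\in\barB_{X''}$ and the \emph{Gleason part} of a homomorphism $\varphi$ are
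$$
\M_z=\{\psi\colon \psi|_{X'}=z\},\qquad \GP(\varphi)=\{\psi\colon \|\varphi-\psi\|<2\}.
$$

The principal result of Dimant, Lassalle and Maestre \cite[Thm.~3.3 and Prop.~3.5]{DLM} is that, for $1<p<\infty$ and $z\in B_{\ell_p}$, the fiber $\M_z$ contains $2^{\mathfrak c}$ homomorphisms in pairwise different Gleason parts, provided that $z=0$ or $p$ is an integer. For $z\neq0$, they rotate $z$ to a positive vector, separate parts by means of pieces of the polynomial $\sum x_j^p$ and a lemma on M\"obius maps, and count the parts with an interpolating sequence. Carando, Dimant and Rodr\'iguez \cite[Thm.~3.2]{CDR} removed the restriction on $p$ and showed that the parts they obtain are contained in $\M_z$. They multiply a power of a functional in the first coordinates by a power sum in the remaining ones. This requires a formula for the norm of such products, degrees chosen by Dirichlet's approximation theorem, and again an interpolating sequence.

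We keep the homomorphisms of \cite{CDR} and the splitting of the coordinates, but we \emph{divide} the power sum by a power of $1-L$, where $L$ is a functional in the first coordinates. One fixed degree then suffices, the norm estimate is H\"older's inequality, and the distance $2$ comes straight from the definition. No rotation, criterion for parts, rational approximation or interpolating sequence is needed.

Section~\ref{sec:prelim} contains a few standard facts. In Section~\ref{sec:lp} we prove the main result, Theorem~\ref{thm:main}, and then recover the additional assertion of \cite{CDR} from the same functions. Section~\ref{sec:l1}, which is independent of Section~\ref{sec:lp}, proves the results of \cite{DLM} on $\ell_1$ in a stronger form. Section~\ref{sec:final} discusses their sharpness. No result of \cite{DLM} or \cite{CDR} is used in our proofs.

\section{Preliminaries}\label{sec:prelim}

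The spectrum is $w^*$-compact and contains the evaluations $\delta_y$, $y\in\barB_X$. If a net $(y_\alpha)\subset\barB_X$ converges to $z$ in the $w^*$-topology of $X''$, then every $w^*$-cluster point of $(\delta_{y_\alpha})$ belongs to $\M_z$. If $L\in X'$ and $\|L\|<1$, then $1-L$ is invertible in $\A_u(B_X)$. We also recall that there are $2^{\mathfrak c}$ free ultrafilters on $\N$ (Posp\'i\v{s}il; see \cite[Ch.~7]{Jec}).

This is all that Theorems~\ref{thm:main} and~\ref{thm:edge} require from the general theory. To determine whole Gleason parts we use two further classical facts. First, polynomials are dense in $\A_u(B_X)$ \cite{ACG}. Second, $\psi\in\GP(\varphi)$ if and only if
$$
\rho:=\sup\{|\psi(g)|\colon \|g\|\le1,\ \varphi(g)=0\}<1
$$
(see \cite[Thm.~2.8]{Bea}). We need the latter in the following well-known form.

\begin{lemma}\label{lem:pick}
If $\psi\in\GP(\varphi)$, there is a constant $C$ such that
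$$
|\varphi(f)-\psi(f)|\le C\,(1-|\varphi(f)|)\qquad\text{whenever }\|f\|\le1 .
$$
\end{lemma}

\begin{proof}
By continuity we may assume $\|f\|<1$. Put $\lambda=\varphi(f)$ and take $g=(f-\lambda)/(1-\bar\lambda f)$ in the definition of $\rho$. Then
$$
|\psi(f)-\lambda|\le\rho\,|1-\bar\lambda\psi(f)|\le\rho\,\big(1-|\lambda|^2+|\psi(f)-\lambda|\big),
$$
so $C=2\rho/(1-\rho)$ works.
\end{proof}

\section{Fibers and Gleason parts for $1<p<\infty$}\label{sec:lp}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $z\in B_{\ell_p}$ and $r=(1-\|z\|^p)^{1/p}$. For each free ultrafilter $\U$ on $\N$, define
$$
\varphi_\U(f)=\lim_{n\to\U}f(z_1,\dots,z_{n-1},r,0,0,\dots),\qquad f\in\A_u(B_{\ell_p}).
$$
Then $\varphi_\U\in\M_z$, and $\|\varphi_\U-\varphi_\V\|=2$ whenever $\U\ne\V$. Hence $\M_z$ contains $2^{\mathfrak c}$ homomorphisms lying in pairwise different Gleason parts.
\end{theorem}

\begin{proof}
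The points $(z_1,\dots,z_{n-1},r,0,\dots)$ lie in $\barB_{\ell_p}$ and tend weakly to $z$, so $\varphi_\U\in\M_z$. Fix an integer $m\ge p$ and signs $\varepsilon_j=\pm1$. For $N\in\N$ set
$$
L_N(x)=\sum_{j\le N}|z_j|^{p-2}\,\overline{z_j}\,x_j,\qquad
Q_N(x)=\sum_{j>N}\varepsilon_jx_j^m,\qquad
f_N=\Big(\frac{r^{p-1}}{1-L_N}\Big)^{m}Q_N,
$$
where the terms of $L_N$ with $z_j=0$ are omitted. As $\|L_N\|\le\|z\|^{p-1}<1$, we have $f_N\in\A_u(B_{\ell_p})$.

Let $x\in\barB_{\ell_p}$ and $t=(\sum_{j>N}|x_j|^p)^{1/p}$. H\"older's inequality in $\C^{N+1}$ gives
$$
|L_N(x)|+r^{p-1}t\le\Big(\sum_{j\le N}|z_j|^p+r^p\Big)^{1-1/p}\,\|x\|\le1 .
$$
Thus $r^{p-1}t\le|1-L_N(x)|$. Since $|Q_N(x)|\le t^m$, it follows that $\|f_N\|\le1$.

On the other hand, evaluating $f_N$ gives
\begin{equation}\label{eq:value}
\varphi_\U(f_N)=\bigg(\frac{r^{p-1}}{1-\sum_{j\le N}|z_j|^p}\bigg)^{m}\Big(r^m\lim_{n\to\U}\varepsilon_n+\sum_{j>N}\varepsilon_jz_j^m\Big)
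\ \xrightarrow[N\to\infty]{}\ \lim_{n\to\U}\varepsilon_n ,
\end{equation}
because the first factor tends to $r^{-m}$. If $\U\ne\V$, choose $A\in\U\setminus\V$ and let $\varepsilon_j$ be $1$ on $A$ and $-1$ elsewhere. Then $\varphi_\U(f_N)-\varphi_\V(f_N)\to2$.
\end{proof}

\begin{remark}
Suppose that $p=2$ and that $z$ is supported on the first $N$ coordinates. Then $x\mapsto r\,(x_j)_{j>N}/(1-L_N(x))$ is, up to sign, the tail of the usual automorphism of the ball that exchanges $z$ and $0$ \cite[Sect.~2.2]{Rud}. That automorphism is used in \cite[Rem.~3.6]{DLM} to pass from $\M_0$ to $\M_z$ when $p=2$. The proof above rests on the observation that only the tail is needed, and that the tail has a counterpart for every $p$.
\end{remark}

The same functions give the remaining assertion of \cite[Thm.~3.2]{CDR}.

\begin{proposition}\label{prop:contained}
In Theorem~\ref{thm:main}, $\GP(\varphi_\U)\subset\M_z$ for every free ultrafilter $\U$.
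\end{proposition}

\begin{proof}
Let $\psi\in\GP(\varphi_\U)$, say $\psi\in\M_\omega$ with $\omega\in\barB_{\ell_p}$. If $\|\omega\|=1$, then $\psi(\Lambda)=1$ for some functional $\Lambda$ of norm one. Lemma~\ref{lem:pick} then gives $\Lambda(z)=\varphi_\U(\Lambda)=1$, which is impossible. So $s=(1-\|\omega\|^p)^{1/p}$ is positive.

Take all $\varepsilon_j=1$ and let $L=\lim_NL_N$. By \eqref{eq:value} and Lemma~\ref{lem:pick}, $\psi(f_N)\to1$, that is,
$$
|\psi(Q_N)|\longrightarrow\big(|1-L(\omega)|/r^{p-1}\big)^m .
$$
The bound $\|f_N\|\le1$, applied with $(\omega,s)$ in place of $(z,r)$, gives
$$
|\psi(Q_N)|\le\Big(\frac{1-\sum_{j\le N}|\omega_j|^p}{s^{p-1}}\Big)^m\longrightarrow s^m .
$$
Therefore ${\rm Re}\,L(\omega)+r^{p-1}s\ge1$. The functional $(x,t)\mapsto L(x)+r^{p-1}t$ has norm one on $\ell_p\oplus_p\C$, so it equals $1$ at both unit vectors $(z,r)$ and $(\omega,s)$. By strict convexity, $\omega=z$.
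\end{proof}

\section{Fibers and Gleason parts for $p=1$}\label{sec:l1}

We identify $\ell_1'$ with $\ell_\infty$ and use the standard decomposition $\ell_1''=\ell_1\oplus_1c_0^\perp$. Every $b\in\ell_\infty(\N^m)$ defines a polynomial on $\ell_1$,
$$
P_b(y)=\sum_{j\in\N^m}b(j)\,y_{j_1}\cdots y_{j_m},\qquad\text{with }\|P_b\|\le\|b\|_\infty .
$$
Every continuous $m$-homogeneous polynomial has this form: take for $b(j)$ the value of the associated symmetric $m$-linear form at $(e_{j_1},\dots,e_{j_m})$.

The next theorem contains \cite[Thm.~4.2]{DLM}, which is the case $\|z\|=1$. The proof in \cite{DLM} uses the real extreme points of $\barB_{\ell_1''}$, cluster sets, the radius function and the convolution of homomorphisms, together with a noncommutativity theorem from \cite{CDR23}. Ours has two cases that correspond to theirs, but one explicit net serves for both. The test polynomials are familiar. The sum of squares is used for this purpose in \cite{ACLM}, and triangular forms are the standard witnesses of the Arens irregularity of $\ell_1$ (cf.\ \cite{ACG}).

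\begin{theorem}\label{thm:edge}
If $z\in\barB_{\ell_1''}\setminus\ell_1$, then $\Card(\M_z)\ge\mathfrak c$.
\end{theorem}

\begin{proof}
Write $z=x+w$ with $x\in\ell_1$, $0\ne w\in c_0^\perp$ and $\|x\|+\|w\|\le1$. Put $w(A)=w(\one_A)$ for $A\subset\N$. This set function is finitely additive and vanishes on finite sets. It is not identically zero, because indicator functions span a dense subspace of $\ell_\infty$. If some set $E$ satisfies $w(E)w(E^c)\ne0$, fix such a set. Otherwise let $E=\N$.

Consider the finite partitions $\Pi$ of $\N$ whose cells lie in $E$ or in $E^c$, directed by refinement. Given $\Pi$, define
$$
u=\sum_{A\subset E}w(A)e_{n_A},\qquad v=\sum_{A\subset E^c}w(A)e_{n_A},\qquad u'=\sum_{A\subset E}w(A)e_{n'_A}.
$$
Here $A$ runs over the infinite cells of $\Pi$. The indices $n_A,n_A'\in A$ are chosen for $u$, $v$ and $u'$ in this order, each one larger than all those chosen before. For $t\in[0,\frac12]$ let
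$$
y_\Pi=x+tu+v+(1-t)u' .
$$
Then $\|y_\Pi\|\le\|x\|+\sum_{A\in\Pi}|w(A)|\le1$. Also, $\one_B(y_\Pi)=z(\one_B)$ as soon as $B$ is a union of cells of $\Pi$. Hence $y_\Pi\to z$ in the $w^*$-topology, and we may pick a cluster point $\varphi_t\in\M_z$ of $(\delta_{y_\Pi})$.

If $w(E)w(E^c)\ne0$, let $P(y)=\sum y_jy_k$, summed over all $j<k$ with $j\in E$ and $k\notin E$. By the order of the supports,
$$
P(y_\Pi-x)=t\,w(E)w(E^c).
$$
Otherwise $w(A)(w(\N)-w(A))=0$ for every $A$. Then $c=w(\N)$ is nonzero, and $w$ equals $c$ on exactly one cell of $\Pi$ and $0$ on the others. With $P(y)=\sum y_j^2$ we get
$$
P(y_\Pi-x)=\big(t^2+(1-t)^2\big)c^2 .
$$
In both cases the value is independent of $\Pi$, so it equals $\varphi_t(P(\,\cdot-x))$. It is an injective function of $t\in[0,\frac12]$, so the $\varphi_t$ are distinct.
\end{proof}

In \cite[Cor.~4.9]{DLM} it is shown that a Gleason part meeting a fiber over $S_{\ell_1''}$ meets no other fiber. The proof combines theorems of Arenson, Kakutani, and Thorp and Whitley. The following direct argument gives more. The idea behind it is the complex uniform convexity of $L_1$-spaces \cite{Glo}, used here for each $\ell_1(\N^m)$.

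\begin{theorem}\label{thm:trivial}
If $z\in S_{\ell_1''}$ and $\varphi\in\M_z$, then $\GP(\varphi)=\{\varphi\}$.
\end{theorem}

\begin{proof}
Let $\psi\in\GP(\varphi)$ and take $C$ from Lemma~\ref{lem:pick}. Fix $m\geq 1$ and $0<t<1$, and put $s=\sqrt{1-t^2}$. Each element of $\barB_{\ell_\infty}$ is the average of two unimodular sequences, so there is a unimodular $a\in\ell_\infty$ with $z(a)$ real and $z(a)\ge s$. Let $h(j)=a_{j_1}\cdots a_{j_m}$, so that $\varphi(P_h)=z(a)^m\ge s^m$.

For real $g\in\ell_\infty(\N^m)$ with $\|g\|_\infty\le1$, the polynomials
$$
f_\pm=sP_h\pm\ii tP_{hg}
$$
have norm at most one, since $|s\pm\ii tg|\le1$. Moreover, $|\varphi(f_+)|+|\varphi(f_-)|\ge2s^{m+1}$. Applying Lemma~\ref{lem:pick} to $f_+$ and $f_-$ and adding, we obtain
$$
2t\,|(\varphi-\psi)(P_{hg})|\le2C(1-s^{m+1})\le2C(m+1)t^2 .
$$
Any $b\in\ell_\infty(\N^m)$ with $\|b\|_\infty\le1$ can be written as $hg_1+\ii hg_2$ with $g_1,g_2$ as above. Hence $|(\varphi-\psi)(P_b)|\le2C(m+1)t$. Letting $t\to0$ shows that $\varphi$ and $\psi$ agree on all polynomials, so $\varphi=\psi$.
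\end{proof}

It remains to treat interior points. Their fibers have $2^{\mathfrak c}$ elements by \cite{ACLM}, and the following stronger statement is due to \cite[Sect.~4]{CDR}. It too can be obtained by dividing by $1-L$.

\begin{proposition}\label{prop:interior}
If $z\in B_{\ell_1''}$, then $\M_z$ meets $2^{\mathfrak c}$ Gleason parts.
\end{proposition}

\begin{proof}
Put $r=1-\|z\|$. For $D\subset\N$ let $|z|(D)$ be the norm of $a\mapsto z(\one_Da)$, a finitely additive function of $D$. Call a free ultrafilter $\U$ \emph{null} if $\inf_{D\in\U}|z|(D)=0$. Finitely many distinct ultrafilters have pairwise disjoint members, so these infima add up to at most $\|z\|$. Thus all but countably many free ultrafilters are null.

By Goldstine's theorem there is a net $(y_\alpha)\subset\ell_1$, $w^*$-convergent to $z$, with $\|y_\alpha\|\le\|z\|$. Taking $\lim_\alpha$ along a fixed ultrafilter that contains the tails of the index set, define $\varphi_\U\in\M_z$ by
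$$
\varphi_\U(f)=\lim_\alpha\,\lim_{j\to\U}\,\lim_{k\to\U}f\big(y_\alpha+\tfrac r2(e_j-e_k)\big).
$$

Let $\U\ne\V$ be null and let $0<\eta<r^2/2$. Choose disjoint sets $D_1\in\U$ and $D_2\in\V$ whose union $D$ satisfies $|z|(D)<\eta$. Then choose $a\in B_{\ell_\infty}$ vanishing on $D$, with $z(a)$ real and $z(a)>\|z\|-\eta$. We have
\begin{equation}\label{eq:split}
\|\one_Dy\|\le\|y\|-|a(y)|,\qquad y\in\ell_1 .
\end{equation}
Let $\varepsilon_j$ be $1$ on $D_1$ and $-1$ on $D_2$, and set
$$
Q(y)=\sum_{j\in D}\varepsilon_jy_j\Big(y_j-\sum_{k\in D\setminus\{j\}}y_k\Big).
$$
The coefficients are $\pm1$, so $|Q(y)|\le\|\one_Dy\|^2$ and $|Q(y)-Q(y')|\le2\|\one_D(y-y')\|$ on $\barB_{\ell_1}$. By \eqref{eq:split}, the function $f=Q/(1-a)^2$ has norm at most one, and $\lim_\alpha\|\one_Dy_\alpha\|<\eta$.

If $j\ne k$ lie both in $D_1$ or both in $D_2$, then $Q(\frac r2(e_j-e_k))=\varepsilon_jr^2$. Hence $\varphi_\U(Q)$ and $\varphi_\V(Q)$ are within $2\eta$ of $r^2$ and $-r^2$, respectively. Since $0<1-z(a)<r+\eta$,
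$$
\|\varphi_\U-\varphi_\V\|\ge|\varphi_\U(f)-\varphi_\V(f)|\ge\frac{2r^2-4\eta}{(r+\eta)^2}.
$$
Letting $\eta\to0$ gives $\|\varphi_\U-\varphi_\V\|=2$.
\end{proof}

Together, the three results of this section yield the following.

\begin{corollary}\label{cor:all}
For every $z\in\barB_{\ell_1''}\setminus S_{\ell_1}$, the fiber $\M_z$ meets at least $\mathfrak c$ Gleason parts.
\end{corollary}

\section{Closing comments and an open question}\label{sec:final}

Corollary~\ref{cor:all} answers Open problem~2 of \cite{DLM} affirmatively. The answer for interior points, and for a certain subset of the sphere, was given in \cite{CDR}.

The bound $\mathfrak c$ in Theorem~\ref{thm:edge} cannot be improved in ZFC. Recall that a free ultrafilter $\U$ is \emph{Ramsey} if, for each $k$, every finite coloring of the $k$-element subsets of $\N$ is constant on the $k$-element subsets of some $A\in\U$. Such ultrafilters exist under the continuum hypothesis \cite[Chs.~7 and~9]{Jec}.

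\begin{remark}
If $\U$ is Ramsey and $z(a)=\lim_{n\to\U}a_n$, then $\Card(\M_z)=\mathfrak c$.

Indeed, let $\varphi\in\M_z$ and $m\in\N$. The functional $b\mapsto\varphi(P_b)$ on $\ell_\infty(\N^m)$ has norm at most one and equals $1$ at $\one_{A^m}$ for every $A\in\U$. It therefore depends only on the restriction of $b$ to any such $A^m$. Given $b$ and $\eta>0$, the Ramsey property provides $A\in\U$ and a function $b'$, depending only on the order pattern of $(j_1,\dots,j_m)$, with $|b-b'|\le\eta$ on $A^m$. So $|\varphi(P_b)-\varphi(P_{b'})|\le\eta$ for all $\varphi\in\M_z$. For each $m$ there are finitely many order patterns. Hence $\varphi$ is determined by countably many complex numbers, and $\Card(\M_z)\le\mathfrak c$. The reverse inequality is Theorem~\ref{thm:edge}.
\end{remark}

\noindent\textbf{Open problem.} Characterize the points $z\in S_{\ell_1''}$ for which $\Card(\M_z)=2^{\mathfrak c}$.

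\end{document}
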